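\documentclass[12pt]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Surface potentials and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Vassiliev, completed by Ebeling, the attraction of a hyperbolic
layer of degree $d$ in $\R^n$ is algebraic if $n=2$ or $d=2$, while for a generic
layer with $n,d\ge3$ it is algebraic nowhere outside the hyperbolicity domain.
We give a short proof that requires no description of the monodromy group. For
$n,d\ge3$ all branches of the potential are bounded near the generic points of
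its singular locus and tend to zero at infinity, so a finitely-valued potential
must vanish. The argument is the same for all such $n$ and $d$, and covers
polynomial densities and derivatives of all orders.
\end{abstract}

\maketitle

\section{Introduction}

Newton showed that a thin homogeneous spherical shell exerts no force on the
points it encloses, and acts on the other points like a particle at its centre.
Ivory [I] treated ellipsoidal shells. Arnold [A 82] carried the first law over
to hyperbolic hypersurfaces of any degree $d$ in $\R^n$: the force of a suitably
charged hypersurface vanishes in its hyperbolicity domain. See [G 84] for
polynomial densities.

The remaining components of the complement were studied by Vassiliev [V 98].
There the force is algebraic if $n=2$ or $d=2$, and is not algebraic if $n,d\ge3$
and the surface is generic. The proof of the last assertion identifies the
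monodromy group of the potential with a subgroup of the monodromy group of a
complete intersection. It finds reflections generating this subgroup, and reduces
the problem to the infiniteness of certain orbits in an integer lattice. This
infiniteness was proved in [V 94] for $n+d\ge8$, and in Ebeling's appendix to
[V 98] without the restriction. We know of no other proof.

We replace this study of the group by two estimates. The branches of the
potential are integrals of one differential form over different cycles. At the
generic points of the singular locus each of them has at worst a square root
singularity, and so is bounded. Along almost every complex line each of them
tends to zero; this is where the inequalities $n\ge3$ and $d\ge3$ come from.
If the branches are finite in number, their symmetric functions therefore vanish
by Liouville's theorem, and the integration cycle turns out to be invariant
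under monodromy. For an invariant cycle, a second application of Liouville's
theorem gives the solid angle under which the surface is seen from the attracted
point. The answer is the largest possible one, which is attained only in the
hyperbolicity domain.

No intersection forms, lattices or reflection groups occur, and the pairs $(n,d)$
need not be divided into cases. On the other hand, we do not recover the
description of the monodromy group given in [V 98]. Besides the standard facts on
hyperbolic polynomials recalled in \S\,2.1, we use the theorems of Sard,
Ehresmann, Riemann and Hartogs, and the attachment of a cell at a Morse critical
point. The theorems of Bertini and Zariski are needed only for non-constant
densities and for a remark on genericity.

The interpretation of the potential as an integral over a twisted cycle, and the
genericity conditions, are taken from [V 98]. Local expansions like that of our
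Lemma 2 go back to Leray [L] and Pham [Ph], and the exponent $1/2$ appears in
[V 98, Lemma 11]; we prove what we need. Passing to symmetric functions of
branches is a classical device. For Newton's related problem on volumes of
segments, Shan [Sh] also combines the entire continuation of a period with a
growth bound.

The two algebraic cases are settled in \S\,3 by explicit formulas. For quadrics
we follow the classical integration over the tangent cone, due to Poisson for
ellipsoids in $\R^3$ (see [T]). For curves we get an incomplete sum of residues,
as in [V 98, \S\,5.1] and in the work of H\"agg and Shapiro [HS] on Cauchy
transforms of ovals. Two auxiliary statements of [V 98] about these cases need
small corrections; see the remarks in \S\,3.

\section{Hyperbolic layers and the main theorems}

\subsection{The standard charge}

Let $F$ be a real polynomial of degree $d\ge2$ in $n\ge2$ variables, and $F_0$ its
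principal homogeneous part. Denote by $M\subset\R^n$ and $W\subset\C^n$ its sets
of zeros, and by $\bar M$, $\bar W$ their projective closures. The dot denotes
the standard \emph{bilinear} product, $q(z)=z\cdot z$, and $C_n$ is the area of the
unit sphere in $\R^n$.

\begin{definition}
$F$ is \emph{strictly hyperbolic} with respect to $o\in\R^n$ if every real line
through $o$ meets $\bar M$ at $d$ distinct points. In this case $\bar M$ is smooth,
and the whole component of $\R P^n\setminus\bar M$ containing $o$ consists of
points with the same property [ABG]. This component is the
\emph{hyperbolicity domain}. A point $x\in\R^n\setminus M$ lies in the $k$-th
\emph{zone} if $k$ is the least number of points of $M$ on a segment joining $x$
to this domain.
\end{definition}

From now on $F$ is strictly hyperbolic with respect to $o$. For any point $y$ put
$$R_y(z)=(z-y)\cdot\nabla F(z)-d\cdot F(z).$$
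By Euler's identity, $\deg R_y\le d-1$. Let $dS$ be the area element of $M$. Use
polar coordinates $z=y+t\theta$, where $t\in\R$ and $\theta$ runs over half of the
unit sphere, and set $g(t)=F(y+t\theta)$. Then on $M$
\begin{equation}\label{polar}
R_y(z)=t\,g'(t),\qquad \frac{dS}{|\nabla F|}=\frac{|t|^{n-1}\,d\theta}{|g'(t)|}.
\end{equation}

\begin{definition}
The \emph{standard charge} on $M$ is $d\mu=\sgn(R_o)\,dS/|\nabla F|$. A
\emph{density} is a polynomial $P$; if $M$ is not compact, we require
$\deg P\le d-2$. The \emph{attraction force} at $x\in\R^n\setminus M$ is
$$f(x)=\frac1{C_n}\int_M\frac{z-x}{|z-x|^n}\,P(z)\,d\mu(z).$$
\end{definition}

The signs of $d\mu$ alternate along each ray from $o$. This is Arnold's rule; up
to a common sign it does not depend on the choice of $o$ in the hyperbolicity
domain.

\subsection{Statements}

\begin{theorem}
Let $n=2$. Write $F$ as a polynomial in $z_1\pm iz_2$, and let $d'$ be its degree
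in either of these variables. In the $k$-th zone $f$ is the sum of two algebraic
vector-functions, each with at most $\binom{d'}{k}$ values. If $M$ is compact and
$P$ is any entire function, the same holds with ``analytic'' in place of
``algebraic''.
\end{theorem}

\begin{theorem}
If $d=2$ and $P=1$, then $f$ is algebraic in every component of $\R^n\setminus M$.
\end{theorem}

For $x\in\C^n$ put $q_x(z)=q(z-x)$, and let $S(x)\subset\C P^n$ be the closure of
the cone $\{q_x=0\}$. The points at which $W$ touches such cones away from their
vertices form the set
$$K=\{z\in W:\ q(\nabla F(z))=0\}.$$

\begin{definition}[{[V 98]}]
$F$ is \emph{$S$-generic} if

(G1) $\bar W$ is smooth and transversal to the hyperplane at infinity, and in this
hyperplane $\{F_0=0\}$ is transversal to $\{q=0\}$;

(G2) $K$ has a dense subset of points $z$ such that, for some $x\ne z$, the
function $q_x|_W$ has a Morse critical point at $z$ with critical value $0$.
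\end{definition}

\begin{theorem}
Let $n\ge3$, $d\ge3$, and let $F$ be $S$-generic. Let $P=1$ or, more generally,
let $P$ be a density that does not vanish identically on $K$. Let $\Omega$ be a
component of $\R^n\setminus M$ outside the hyperbolicity domain. Then $f$ is not
algebraic in $\Omega$. Moreover, for every $k\ge0$ some partial derivative of
order $k$ of $f|_\Omega$ has infinitely many branches.
\end{theorem}

In particular the potential, whose gradient is $-f$, is not algebraic either.
Theorem 3 is Conjecture 1 of [V 98], established there and in Ebeling's appendix.
It is proved in \S\,5.

\section{The algebraic cases $n=2$ and $d=2$}

\subsection{Plane curves: proof of Theorem 1}

Choose $o$ so that the segment $[o,x]$ contains $k$ points of $M$, and take it as
the origin. Write $F$ and $P$ as functions of $\zeta=z_1+iz_2$ and
$\zeta^*=z_1-iz_2$, and put $w=x_1+ix_2$. The real lines through $o$ are
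$\zeta^*=\tau\zeta$, $|\tau|=1$. By hyperbolicity, all roots $\zeta_j$ of
$F(\zeta,\tau\zeta)$ correspond to real points of such a line. By (\ref{polar})
we have $d\mu=t\,d\theta/g'(t)$, so
$$f_1-if_2=\frac1{2\pi}\int_M\frac{P\,d\mu}{\zeta-w}
=\frac1{4\pi i}\oint_{|\tau|=1}d\tau\sum_j\Res_{\zeta=\zeta_j}
\frac{\zeta\,P(\zeta,\tau\zeta)}{(\zeta-w)F(\zeta,\tau\zeta)}.$$
The inner sum equals $(2\pi i)^{-1}$ times the integral over a large circle, minus
the residue at $\zeta=w$. Substituting $v=\tau w$ in the latter, we get
\begin{equation}\label{plane}
f_1-if_2=h(w)-\frac12\sum_{|v_j|<|w|}\Res_{v=v_j}\frac{P(w,v)}{F(w,v)},
\end{equation}
where $v_j$ are the roots of $F(w,\cdot)$ and $h$ comes from the large circle. If
$\deg P\le d-2$, then $h=0$. If $M$ is compact, the circle can be chosen
independently of $\tau$; then $h$ is entire, and is a polynomial if $P$ is.

For generic $w$ there are $d'$ roots $v_j$, all simple. For small $w$ none of them
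lies in the disc $|v|<|w|$. By hyperbolicity, a root lies on the circle $|v|=|w|$
only if $w\in M$ and $v=\bar w$. This root is simple, and
$|dv/dw|=|F_\zeta/F_{\zeta^*}|=1$ there. Hence, when $w$ moves away from $o$ along
a ray, $|v|$ grows no faster than $|w|$ at the crossing, and equality would mean
that the ray touches $M$. So each crossing brings exactly one root into the disc,
and the sum in (\ref{plane}) is taken over $k$ of the $d'$ roots. The function
$f_1+if_2$ is treated symmetrically, and
$2f=(f_1-if_2)(1,i)+(f_1+if_2)(1,-i)$. \qed

\begin{remark}
In [V 98, Theorem 4] the bound has $d-\eta$ in place of $d'$, where $\eta$ is the
multiplicity of the factor $q$ in $F_0$. These numbers agree if $\eta\le1$, but in
general $d'$ is needed. Perturb the product of the equations of two concentric
circles by small generic terms of degree $\le3$. The resulting quartic is
irreducible, with $\eta=2$ and $d'=3$. For $P=1$, in the second zone (\ref{plane})
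equals half the residue at the third root. This is not single-valued, since the
three residues are conjugate, non-zero, and have sum zero.
\end{remark}

\subsection{Quadrics: proof of Theorem 2}

By (\ref{polar}) with $y=x$,
$$f(x)=\frac1{C_n}\int\theta\sum_{g(t)=0}
\frac{\sgn\big(R_o(x+t\theta)/t\big)}{|g'(t)|}\,d\theta .$$
At both roots $|g'(t)|=\sqrt{\delta(\theta)}$, where
$\delta(\theta)=(\nabla F(x)\cdot\theta)^2-4F(x)F_0(\theta)$. In the hyperbolicity
domain we can take $o=x$; then the two terms cancel and $f=0$.

Let $x$ lie outside this domain, and normalize $F$ so that $F(o)<0<F(x)$. The
homogenization of $F$ is a quadratic form of signature $(n,1)$ on $\R^{n+1}$. The
form $\delta$ is equivalent to $-4F(x)$ times its restriction to the orthogonal
complement of the vector $(1,x)$. So in a suitable Euclidean orthonormal basis
$e_1,\dots,e_n$
$$\delta=\lambda_1\theta_1^2-\lambda_2\theta_2^2-\dots-\lambda_n\theta_n^2,
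\qquad\lambda_j>0,$$
and we integrate over the spherical cap $\Theta=\{\theta_1>0,\ \delta>0\}$.

The pairs $(\theta,1/t)$ corresponding to points of $\bar M$, with $\theta$ in the
closure of $\Theta$, form a connected set, because the two roots merge on
$\partial\Theta$. The function $R_o(x+t\theta)/t$ is continuous on this set, since
$\deg R_o\le1$. It does not vanish, since the polar hyperplane of $o$ misses
$\bar M$. Thus all the signs are equal, and
$f=\pm\frac2{C_n}\int_\Theta\theta\,d\theta/\sqrt\delta$. By symmetry this vector
is parallel to $e_1$. On $\Theta$ we have
$\theta_1d\theta=d\theta_2\cdots d\theta_n$ and
$\delta=\lambda_1-\sum_{j\ge2}(\lambda_1+\lambda_j)\theta_j^2$. Rescaling the
variables $\theta_j$ gives
\begin{equation}\label{quadric}
f(x)=\pm\,\lambda_1^{(n-2)/2}\prod_{j=2}^n(\lambda_1+\lambda_j)^{-1/2}\;e_1 .
\end{equation}
The eigenvalues $\lambda_j$ and the eigenvector $e_1$ are algebraic in $x$. \qed

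\begin{remark}
Theorem 6 of [V 98] is worded for the potential, but should be read for the force,
as in the abstract of that paper. On the axis of a prolate spheroid in $\R^3$ with
foci $\pm a$, formula (\ref{quadric}) gives $\mathrm{const}/(x^2-a^2)$, so the
potential is a logarithm.
\end{remark}

\section{Periods and their singularities}

In \S\S\,4 and 5 we assume that $n,d\ge3$ and that $F$ is $S$-generic. Then $W$ is
smooth and irreducible. Its real points do not lie in $K$, so all components of
$K$ have dimension $n-2$.

\subsection{The discriminant}

Put $E(z,t)=z+t\nabla F(z)$ for $z\in W$, $t\in\C$. A point $z$ is critical for
$q_x|_W$ if and only if $x=E(z,t)$ for some $t$, and then the critical value is
$t^2q(\nabla F(z))$. At infinity $S(x)$ is always transversal to $\bar W$, by (G1).
Thus $S(x)$ and $\bar W$ meet transversally at smooth points unless $x$ belongs to
$$D=W\cup\Sigma,\qquad\text{where }\Sigma=E(K\times\C).$$

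\begin{lemma}
$D$ is an algebraic hypersurface. It has an algebraic subset $Z$, of codimension
$\ge2$ in $\C^n$ and containing $W\cap\Sigma$ and the singular points of $D$, with
the following property. For $x^0\in D\setminus Z$ the function $q_{x^0}|_W$ has
exactly one critical point $z^0$ on its zero level, and this point is Morse. Let
$c(x)$ be the value of $q_x|_W$ at the nearby critical point. If $x^0\in\Sigma$,
then $dc(x^0)\ne0$. If $x^0\in W$, then $c$ is $F^2$ times a non-vanishing
holomorphic function.
\end{lemma}

\begin{proof}
For $z\in W$ and $x=E(z,t)$ we have
\begin{equation}\label{est}
|\nabla F(z)|\ge\mathrm{const}\,(1+|z|)^{d-1},\qquad
|z|\le\mathrm{const}\,(1+|x|),
\end{equation}
with positive constants. The first inequality follows from (G1). If the second
failed, a limit $v$ of the vectors $z/|z|$ would satisfy $F_0(v)=0$ and
$v\parallel\nabla F_0(v)$. Then $q(v)=0$ by Euler's identity, contrary to (G1).
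So $E$ is proper, hence finite, and $D$ is a hypersurface.

Next, only finitely many lines are normal to $W$ at two distinct points. (For
general varieties this is known, see [DEG].) Indeed, consider the algebraic set
of pairs $(z,t)$ such that $z'=E(z,t)\in W$ and $\nabla F(z')\parallel\nabla F(z)$.
Here $z=E(z',t')$ for some $t'$, so (\ref{est}) gives
$|t|\le\mathrm{const}\,(1+|z|)^{2-d}$. Being bounded, $t$ is constant on each
irreducible component of this set. If the constant is not zero, then $z$ is
bounded too, and the component is a point.

The pairs $(z,t)$ with zero critical value form the set
$(W\times0)\cup(K\times\C)$. A pair $(z,0)$ is Morse exactly when $z\notin K$. By
(G2), a generic pair in each component of $K\times\C$ is Morse as well. Let $Z$
consist of the images of the non-Morse pairs of this set, the singular points of
$D$, and the points of $D$ on the double normals.

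Let $x^0=E(z,t)\in D\setminus Z$, with zero critical value. If $t\neq0$, then
$\nabla c(x^0)=2(x^0-z)=2t\nabla F(z)\neq0$, and $D=\{c=0\}$ near $x^0$. If $t=0$,
then $D=W$ near $x^0$. In this case $E$ is locally invertible and $t$ becomes a
local equation of $W$, so $c=t^2q(\nabla F)$ has the stated form. In both cases
$\nabla F(z)$ is normal to $D$ at $x^0$. Two different pairs $(z,t)$ would
therefore give a double normal through $x^0$. This proves uniqueness, and also
that $W\cap\Sigma\subset Z$.
\end{proof}

\subsection{Periods and the Arnold class}

Put $r_x=\sqrt{q_x}$ and $\omega=dz_1\wedge\dots\wedge dz_n/dF$. Let $H(x)$ be the
$(n-1)$-dimensional complex homology of $\bar W\setminus S(x)$ with coefficients in
the local system of branches of $r_x^n$. Thus each simplex of a chain carries a
branch of $r_x^n$, and changing the sign of the branch changes the sign of the
simplex. For even $n$ this is ordinary homology. A form
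\begin{equation}\label{form}
\frac{R(z,x)\,\omega}{r_x^m},\qquad m>0,\quad m\equiv n\ (\mathrm{mod}\ 2),\quad
\deg_zR<m+d-n,
\end{equation}
where $R$ is a polynomial, will be called \emph{admissible}. Since $\omega$ has
order $d-n-1$ at infinity, an admissible form is regular on
$\bar W\setminus S(x)$. Its integral over $\gamma\in H(x)$ is a \emph{period} of
$\gamma$. The main example, admissible precisely because $n,d\ge3$, is
$$u_\gamma(x)=\int_\gamma\frac{\omega}{r_x^{n-2}}.$$

By Ehresmann's theorem, classes can be transported along paths in
$\C^n\setminus D$, and this continues their periods analytically. Fix a real base
point in $\Omega\setminus D$. Let $G$ be the monodromy group, that is, the image of
$\pi_1(\C^n\setminus D)$ in the automorphisms of $H$ at this point. It is generated
by \emph{meridians}: loops that approach a point of $D\setminus Z$, turn once
around $D$, and return along the same path. \emph{From now on we identify two
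classes if all their periods coincide as germs.} So a class is $G$-invariant
exactly when all its periods are single-valued.

For real $x\notin M$ the manifold $\bar M$ misses $S(x)$. The form
$R_o\,\omega/r_o^n$ is the solid angle form, pulled back by the projection
$\bar M\to\R P^{n-1}$ from $o$. This projection is a covering, so the form
vanishes nowhere on $\bar M$. Neither does $R_o\,\omega/r_x^n$. For each local
branch of $r_x^n$, orient $\bar M$ so that the latter form is positive. This defines
the \emph{Arnold class} $A\in H(x)$, and for admissible forms
$$\int_A\frac{R\,\omega}{r_x^m}=\int_M\frac{R\,d\mu}{|z-x|^m}.$$
In particular, for $P=1$ the force is a non-zero constant multiple of $\nabla u_A$.

\subsection{Periods near the discriminant}

\begin{lemma}
Let $x^0,z^0,c$ be as in Lemma 1, and let $\gamma$ be a class over a point of
$U\setminus D$, where $U$ is a small ball around $x^0$. There is a number $\ell$
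such that the period of every admissible form (\ref{form}) over $\gamma$ is equal
in $U\setminus D$ to
$$a(x)+\ell\,b(x)\,c(x)^{\alpha},\qquad\alpha=\frac{n-1-m}2 .$$
Here $a$ and $b$ are holomorphic in $U$, and $b(x^0)\ne0$ if $R(z^0,x^0)\ne0$.
\end{lemma}

\begin{proof}
By the Morse lemma, there are coordinates $w$ on $W$ near $z^0$, depending
holomorphically on $x$, in which $q_x=c(x)+w_1^2+\dots+w_{n-1}^2$. Take a smooth
positive function $\psi$ on $W$, equal to $1$ near $z^0$ and to $|z|^2$ near
infinity. Then $\varphi_x=|q_x|/\psi$ extends continuously to $\bar W$, with zero
set $\bar W\cap S(x)$. Near any point of $\bar W\cap S(x^0)$ other than $z^0$, it is
the modulus of a holomorphic submersion times a smooth positive function. Hence,
for a small $\eta>0$ and all $x\notin D$ close to $x^0$, the only critical point of
$\varphi_x$ in $\{0<\varphi_x\le\eta\}$ is $w=0$. We may assume that the
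coordinates $w$ are defined, and $\psi=1$, for $|w|\le3\sqrt\eta$. Take $U$ so small
that $|c|<\eta/4$ and $|\varphi_x-\varphi_{x'}|<\eta/4$ for $x,x'\in U$.

Transport $\gamma$ to a point $x^1\in U$ with $c(x^1)>0$. There $w=0$ is a Morse
critical point of $\varphi_{x^1}$, and its ascending disc up to the level $\eta$ is
$$\Delta=\{w\in\R^{n-1}:\ |w|\le\rho\},\qquad\rho^2=\eta-c(x^1).$$
By Morse theory, $\bar W\setminus S(x^1)$ retracts by deformation onto
$\{\varphi_{x^1}\ge\eta\}\cup\Delta$. So $\gamma$ is represented by
$\ell\Delta+\beta$, where $\beta$ is a chain in $\{\varphi_{x^1}\ge\eta\}$. When $x$
varies, keep $\Delta$ fixed in the moving coordinates $w$, and complete $\beta$ by
the trace of its boundary along the segment $[x^1,x]$. This trace is parametrized
holomorphically in $x$, and both it and $\beta$ avoid $S(x)$ for all $x\in U$. Their
contribution to the period is thus holomorphic in $U$.

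On $\Delta$ the form is $g(w,x)(c+|w|^2)^{-m/2}dw$, where $g$ is holomorphic and
$g(0,x^0)$ is a non-zero multiple of $R(z^0,x^0)$. The integral of $g(s\theta,x)$
over the unit vectors $\theta\in\R^{n-1}$ is an even series $\sum_jh_j(x)s^{2j}$,
with $h_j=O((2\rho)^{-2j})$ and $h_0(x)=C_{n-1}\,g(0,x)$. It remains to multiply by
$h_j(x)$ and sum the identities
\begin{multline*}
\int_0^\rho\frac{s^{n-2+2j}\,ds}{(c+s^2)^{m/2}}
=\frac{\Gamma(\frac{n-1}2+j)\,\Gamma(-\alpha-j)}{2\,\Gamma(m/2)}\;c^{\alpha+j}\\
+\sum_{i\ge0}\binom{-m/2}{i}\frac{\rho^{2(\alpha+j-i)}}{2(\alpha+j-i)}\;c^i .
\end{multline*}
For large $\mathrm{Re}\,m$ such an identity is just
$\int_0^\rho=\int_0^\infty-\int_\rho^\infty$, and by analytic continuation in $m$ it
holds whenever $\alpha$ is not an integer. In our case $2\alpha$ is odd. So the
denominators $2(\alpha+j-i)$ have modulus at least $1$, and the coefficient of
$c^{\alpha+j}$ is finite, non-zero, and of polynomial growth in $j$. Therefore the
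sums converge for $|c|<\rho^2$, and the lemma follows.
\end{proof}

Since $2\alpha$ is odd, $c^\alpha$ is meromorphic near $W\setminus Z$ and changes
sign around $\Sigma$. This gives the following.

\begin{corollary}
The meridians of $W$ fix all classes. If a meridian of $\Sigma$ at $x^0$ preserves
one period of $\gamma$ with $R(z^0,x^0)\ne0$, then $\ell=0$ and this meridian fixes
$\gamma$.
\end{corollary}

\subsection{Periods at infinity}

\begin{lemma}
For almost every $e\in\C^n$ the following holds. The point $\lambda e$ is not in $D$
for large $|\lambda|$. If the form (\ref{form}) is admissible and $R$ does not
depend on $x$, then each of its periods at $x=\lambda e$ tends to $0$ as
$\lambda\to\infty$ with bounded argument.
\end{lemma}

\begin{proof}
Let $W_\varepsilon=\{\varepsilon^dF(z/\varepsilon)=0\}$. Thus
$W_\varepsilon=\varepsilon W$ for $\varepsilon\ne0$, and $W_0$ is the cone
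$\{F_0=0\}$. Choose $e$ so that $q(e)F_0(e)\ne0$ and $S(e)$ is transversal to
$\bar W_0$. Almost every $e$ will do, by (G1) and by Sard's theorem applied to the
map $(z,v)\mapsto z-v$ on the product of the punctured cones $\{F_0=0\}$ and
$\{q=0\}$.

Let $B$ be a ball centred at $0$ whose closure misses $S(e)$. Outside $B$ the
varieties $\bar W_\varepsilon$, $|\varepsilon|\le1/\lambda_0$, form a smooth family
transversal to $\partial B$ and to $S(e)$, if $\lambda_0$ is large. This proves the
first assertion. It also provides diffeomorphisms
$h_\varepsilon:\bar W_0\setminus B\to\bar W_\varepsilon\setminus B$, smooth in
$\varepsilon$, that preserve $\partial B$ and $S(e)$.

Cut a cycle over $\lambda_0e$ along the sphere $\lambda_0\partial B$, and write it as
$\beta_0+\lambda_0h_{1/\lambda_0}(\beta_1)$, where $\beta_0$ is the inner part. Move
from $\lambda_0$ to $\lambda$ first along a circle and then along a ray. The cycle
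becomes
$$\beta_0+T_\lambda+\lambda h_{1/\lambda}(\beta_1),$$
where $T_\lambda$ is swept out by $\tau h_{1/\tau}(\partial\beta_1)$ as $\tau$ runs
along this path.

Put $s=\deg R+n-d$. The first two chains lie in the closure of $\lambda B$, where
$|r_{\lambda e}|\ge\mathrm{const}\,|\lambda|$. The volume element of $T_\lambda$ is
$O(|\tau|^{n-2}|d\tau|)$, and there $|R\,\omega|=O(|\tau|^{\deg R+1-d})$ by
(\ref{est}). So these two chains contribute
$$O\Big(|\lambda|^{-m}\Big(1+\int_{\lambda_0}^{|\lambda|}\tau^{s-1}d\tau\Big)\Big).$$
After the substitution $z=\lambda\zeta$, the third chain contributes
$\lambda^{s-m}$ times an integral over $h_{1/\lambda}(\beta_1)$ that has a finite
limit. All the contributions tend to zero, since $m>0$ and $m>s$.
\end{proof}

\section{Proof of Theorem 3}

\subsection{Two applications of Liouville's theorem}

\begin{proposition}
If $u_\gamma$ has finitely many branches, then $u_\gamma=0$ and $\gamma$ is
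invariant.
\end{proposition}

\begin{proof}
The elementary symmetric functions of the branches are single-valued in
$\C^n\setminus D$. By Lemma 2 with $\alpha=1/2$, they are bounded near each point of
$D\setminus Z$. By the extension theorems of Riemann and Hartogs they are entire.
By Lemma 3 they tend to zero along almost every complex line through the origin,
so they vanish identically. Hence $u_\gamma=0$. Now the Corollary, with $R=1$, shows
that all meridians fix $\gamma$.
\end{proof}

\begin{proposition}
The Arnold class of $\Omega$ is not invariant.
\end{proposition}

\begin{proof}
Suppose that it is. For any polynomial $R(z)$ of degree $\le d-1$ the period
$$I_R(x)=\int_M\frac{R\,d\mu}{|z-x|^n},\qquad x\in\Omega,$$
then has a single-valued continuation. By Lemma 2 with $\alpha=-1/2$ and the
Corollary, it is holomorphic along $\Sigma\setminus Z$ and has at most a simple pole
along $W\setminus Z$. So $FI_R$ is entire.

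Let $x\in\Omega$ approach a boundary point $y\in M$ along the normal. Then
$|F(x)|\sim|x-y|\,|\nabla F(y)|$, and the Poisson kernel $|x-y|\,|z-x|^{-n}dS(z)$
tends to the mass $C_n/2$ at $y$. Hence $F(x)I_R(x)\to\kappa R(y)$, where
$\kappa=\pm C_n/2$ is locally constant in $y$. Thus $FI_R-\kappa R$ vanishes on an
open piece of $M$, and therefore on the irreducible hypersurface $W$. So
$I_R-\kappa R/F$ is entire. By Lemma 3 and the inequality $\deg R<d$, it tends to
zero along almost every line through the origin. We conclude that $I_R=\kappa R/F$.

Fix $x\in\Omega$ such that the line $ox$ does not meet $\bar M$ at infinity, and take
$R=R_x$. Since $R_x(x)=-d\cdot F(x)$, we get
$$\Big|\int_M\frac{R_x\sgn R_o}{|z-x|^n}\,\frac{dS}{|\nabla F|}\Big|=\frac{d\,C_n}2 .$$
By (\ref{polar}), the absolute value of the integrand is the solid angle element
$d\theta$ seen from $x$. A line through $x$ meets $M$ at most $d$ times, so the
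integral of this absolute value is at most $d\,C_n/2$. Consequently $R_x/R_o$ does not
change sign on $M$.

At a point $z\in M$ of the line $ox$, the quotient $R_x/R_o$ is the ratio of the
collinear vectors $z-x$ and $z-o$. It is negative between $o$ and $x$, and positive
elsewhere. So one of the two projective segments joining $o$ and $x$ misses $\bar M$.
Then $x$ lies in the hyperbolicity domain, a contradiction.
\end{proof}

In particular $K\neq\emptyset$, since otherwise all classes would be invariant.

\subsection{The standard charge}

Let $P=1$. Suppose that all partial derivatives of $u_A$ of some order have finitely
many branches, as they would if $f$ were algebraic. Then they are fixed by a subgroup
$G'\subset G$ of finite index. For $g\in G'$ the function $u_{gA-A}$ is a polynomial,
hence zero by Proposition 1. So $u_A$ has finitely many branches. By Proposition 1
again, $A$ is invariant, contrary to Proposition 2. This proves Theorem 3 for $P=1$.
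\qed

\subsection{Polynomial densities}

The next lemma serves only for densities that vanish on some components of $K$ but
not on all of them.

\begin{lemma}
All meridians of $\Sigma$ are conjugate in $G$.
\end{lemma}

\begin{proof}
If $K$ is irreducible, then so is $\Sigma$, and its meridians are conjugate already
in $\pi_1(\C^n\setminus D)$. We reduce the lemma to this case.

Put $F'(z)=F(\Lambda z)$, where $\Lambda$ is a generic complex matrix close to the
identity, and define $K',\Sigma',D'$ accordingly. The set $\Lambda K'$ is cut out on
$W$ by the equation $\sum a_{ij}\,\partial_iF\,\partial_jF=0$, where
$(a_{ij})=\Lambda\Lambda^{T}$ is a generic symmetric matrix. By (G1), this linear
system has no base points on $\bar W$. Its generic member is smooth by Bertini's
theorem, and is connected, being a complete intersection of dimension $n-2\ge1$. So
$K'$ is irreducible.

Take a generic line $L$ whose direction $e$ is as in the proof of Lemma 3. It meets
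all components of $D$, transversally and outside $Z$. The transversality used in that
proof persists under small changes of $F$ and $L$, so no points of $L\cap D'$ arrive
from infinity. Morse critical points persist as well. Hence $L\cap D'$ consists of
one transversal point near each point of $L\cap D$, and points of $\Sigma$ correspond
to points of $\Sigma'$. The monodromy operators of loops in $L$ are the same for $F$
and $F'$.

Moving $L$ slightly, we make it generic for $D'$ too. Then the map
$\pi_1(L\setminus D')\to\pi_1(\C^n\setminus D')$ is onto, by Zariski's theorem [Z]. So
the operators of the meridians of $\Sigma'$ in $L$ are conjugate by operators of loops
in $L$, and these belong to $G$.
\end{proof}

Now let $P$ be as in Theorem 3. Since $E$ is finite and $P\not\equiv0$ on $K$, there is
a point $x^0\in\Sigma\setminus Z$ with $P(z^0)\ne0$. As $x^0\notin W$, we have
$z^0_i\ne x^0_i$ for some $i$. For $k\ge1$ and $k>\deg P+2-d$ the form
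$$\Phi=\frac{\partial^k}{\partial x_i^k}\,\frac{P\,\omega}{r_x^{n-2}}$$
is admissible, with $m=n-2+2k$ and $\deg_zR\le\deg P+k$. For this form
$$R(z^0,x^0)=(n-2)\,n\cdots(n+2k-4)\,P(z^0)\,(z^0_i-x^0_i)^k\ne0 .$$
Its period over $A$ is a non-zero constant multiple of
$\partial^{k-1}f_i/\partial x_i^{k-1}$.

The classes over which the period of $\Phi$ vanishes identically form a $G$-invariant
subspace $N$. By the Corollary, a meridian at $x^0$ fixes $N$ pointwise, and hence so
do all its conjugates. By Lemma 4 and the Corollary, all classes in $N$ are invariant.

Suppose that the period of $\Phi$ over $A$ has finitely many branches. Then
$gA-A\in N$ for all $g$ in a subgroup of finite index. For such $g$ the function
$u_{gA-A}$ is single-valued, hence zero by Proposition 1. As in \S\,5.2, it follows that
$u_A$ has finitely many branches and $A$ is invariant, contrary to Proposition 2.

Thus $\partial^{k-1}f_i/\partial x_i^{k-1}$ has infinitely many branches for all large
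$k$. The same is then true for all $k\ge1$, because derivatives of a finitely-valued
function are finitely-valued. Theorem 3 is proved. \qed

\begin{remark}
A generic $F$ is indeed $S$-generic. Condition (G1) follows from Bertini's theorem. For
$x=E(z,t)$, the Hessian of $q_x|_W$ at $z$ is the restriction of $2(q+t\,d^2F)$ to
$T_zW$. It is non-degenerate for large $t$ unless $z$ is a parabolic point of $W$. The
parabolic points form a proper subvariety, because the Gauss map of $\bar W$ is finite.
A generic member of the base point free system in Lemma 4 has no component in this
subvariety, so (G2) holds after a generic linear substitution.
\end{remark}

\end{document}
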